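\documentclass[runningheads,a4paper]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}

\begin{document}

\mainmatter

\title{Approximating the $k$-Set Packing Problem by Improvements of
Average Degree at Most Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Improvements of Average Degree at Most Two}
\institute{}
\maketitle

\begin{abstract}
We revisit local search for the unweighted $k$-Set Packing problem. Cygan
\cite{cygan} reached the ratio $\frac{k+1}{3}+\epsilon$ in polynomial time, and
F\"urer and Yu \cite{fy} reached it in time $n^{O(k^3/\epsilon^2)}$, where $n$
is the number of sets.

We give a short proof of the theorem of F\"urer and Yu, with the better running
time $n^{O(k/\epsilon^2)}$ for $0<\epsilon\le1$. One kind of improvement
suffices: a connected one whose sets meet, \emph{on average}, at most two sets
of the current packing. A single extremal partition of the optimum replaces the
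rounds of peeling, the tail changes and the path decompositions of earlier
proofs. The only result used without proof is the standard construction of
perfect hash families.
\end{abstract}

\section{Introduction}

An instance of the $k$-Set Packing problem is a collection $\mathcal S$ of $n$
sets with at most $k$ elements each. A \emph{packing} is a subcollection of
pairwise disjoint sets, and the goal is a packing of maximum size. Local search
repeatedly trades some sets of the current packing for a larger number of new
ones. Trades of constant size give the ratio $\frac k2+\epsilon$ \cite{hs}.
Trades of size $O(\log n)$ give $\frac{k+2}{3}$ \cite{hall} and, by a finer
analysis, $\frac{k+1}{3}+\epsilon$ \cite{cgm}, but enumerating them takes
quasi-polynomial time.

Color coding brings the time down to a polynomial if the trades have enough
structure. Sviridenko and Ward \cite{sw} obtain $\frac{k+2}{3}$ by requiring
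\emph{every} new set to meet at most two current sets. For the ratio
$\frac{k+1}{3}+\epsilon$, Cygan \cite{cygan} uses trades of bounded pathwidth,
whose existence rests on a lemma about growing trees in edge-labeled graphs. His
running time is doubly exponential in $\frac1\epsilon$. F\"urer and Yu \cite{fy}
obtain time $n^{O(k^3/\epsilon^2)}$. They peel the optimum into layers, run a
matching process on the layers, extract a consistent family of small swaps
called tail changes, and attach these to six shapes made of paths and cycles.
Neuwohner \cite{neu}, working on a generalization of the case $k=3$, builds tail
changes by a simpler iteration, without aiming at this dependence on $\epsilon$.

In this paper, we show that it is enough to impose the condition of Sviridenko
and Ward \emph{on average}. This gives a deterministic algorithm with ratio
$\frac{k+1}{3}+\epsilon$ and running time $n^{O(k/\epsilon^2)}$. The proof is
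short because a bound on an average survives disjoint unions. We cut the optimum
once into disjoint parts, and those parts that obey the bound can then be
combined freely. There are no layers, no overlaps between swaps to control, and
no shapes to distinguish.

Several ingredients are borrowed. The idea that sets with one conflict should
pay for sets with three or more underlies the matching process of \cite{fy}. The
use of a small dense subgraph of an auxiliary multigraph goes back to Berman and
F\"urer \cite{bf} and Halld\'orsson \cite{hall}. Our search adapts the color
coding of trees by Alon, Yuster and Zwick \cite{ayz}, and color coding was
applied to these trades in \cite{sw,cygan}. What we add is the averaged
condition, the observation that it can be searched for, and the partition
argument of Lemma~\ref{lem:cover}.

{\bf Related works.} F\"urer and Yu \cite{fy} also give a lower bound of
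$\frac{k+1}{3}$ for local search with trades of size $O(n^{1/5})$. That is a
separate result, which we neither use nor reprove. By rounding a linear
relaxation, Hajiaghayi and Mittal \cite{hm} have recently obtained the ratio
$\frac k4+O(\sqrt k)$, which is better for large $k$, and have shown that the
constant $\frac14$ is optimal unless $NP\subseteq BPP$. For $k=3$, the ratio
$\frac43+\epsilon$ is, to our knowledge, still the best known (see \cite{tx}).
For weighted 3-Set Packing, Wang, Yu and Yu \cite{wyy} obtain
$\frac32+\epsilon$.

Section 2 sets up the notation and the partition. Section 3 defines the new
improvements and proves the approximation ratio. Section 4 shows how to search
for them and derives the main theorem. Section 5 concludes.

\section{Preliminaries}

\subsection{Local improvements}

We assume that $k,n\ge2$ and that all sets are nonempty. Their union $U$ has at
most $kn$ elements. Let $A$ be the current packing and $C=\mathcal S\setminus
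A$. The \emph{bipartite conflict graph} $G$ joins $x\in C$ to $a\in A$ if
$x\cap a\neq\emptyset$. The degree $d(x)$ of $x\in C$ is at most $|x|\le k$. For
$X\subseteq C$, let $N(X)\subseteq A$ be its neighborhood and let $G_X$ be the
subgraph induced by $X\cup N(X)$. A packing $X\subseteq C$ is an
\emph{improvement} of size $|X|$ if $|X|>|N(X)|$. In that case
$(A\setminus N(X))\cup X$ is a larger packing.

A nonempty $X\subseteq C$ is \emph{connected} if $G_X$ is connected. Two
disjoint subsets of $C$ \emph{touch} if they have a common neighbor. The union
of two touching connected sets is connected.

Multigraphs may have loops. For a connected multigraph $H$, let
$\mu(H)=|E(H)|-|V(H)|+1\ge0$ be the number of edges outside a spanning tree. If
$H'$ is a connected subgraph of $H$, then $\mu(H')\le\mu(H)$, because a spanning
tree of $H'$ extends to one of $H$.

\subsection{Partitioning a packing into blocks}

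Define the \emph{weight} of $X\subseteq C$ by
\[
w(X)=\sum_{x\in X}\bigl(2-d(x)\bigr).
\]
Thus $w(X)\ge0$ says that the average degree in $X$ is at most 2. The graph
$G_X$ has $2|X|-w(X)$ edges and $|X|+|N(X)|$ vertices. So every connected $X$
satisfies
\begin{equation}\label{eq:gain}
|X|-|N(X)|=w(X)+\mu(G_X)-1 .
\end{equation}

Given $0<\epsilon\le1$, we fix the parameters
\[
s=\lceil 3/\epsilon\rceil,\qquad r=s\lceil\log_2n\rceil,\qquad
t=s(4r+2)=O(\epsilon^{-2}\log n).
\]
A \emph{block} is a connected set $P\subseteq C$ with $|P|\le s$ and $w(P)\ge0$.

Let $B\subseteq C$ be a connected packing; in the analysis it will be a
component of the optimum. \emph{Partition $B$ into as few parts as possible,
each part being a block or a single vertex.} Let $Y$ be the union of the parts
that are blocks.

\section{Light Improvements}

\subsection{The new local improvement}

\begin{definition}[Light improvement]
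An improvement $X$ is {\bf light} if it is connected and $w(X)\ge0$. The packing
$A$ is {\bf locally optimal} if it has no light improvement of size at most $t$.
\end{definition}

By (\ref{eq:gain}), a connected packing of weight at least 2 is a light
improvement. Since $t\ge3s$, local optimality implies that
\begin{equation}\label{eq:one}
w(X)\le1\quad\text{for every connected packing $X\subseteq C$ with $|X|\le3s$.}
\end{equation}

\subsection{Analysis}

Let $A$ be locally optimal, and let $B$, its partition and $Y$ be as in Section
2.2. Each set of $A$ meets at most $k$ sets of the packing $B$, so
\begin{equation}\label{eq:count}
3|B|-k|N(B)|\;\le\;\sum_{x\in B}\bigl(3-d(x)\bigr)\;=\;|B|+w(B).
\end{equation}
We show that, up to factors close to 1, the right side is at most $|Y|$, and
$|Y|$ is at most $|N(B)|$.

\begin{lemma}\label{lem:cover}
If $B$ is not a block, then $|B|+w(B)\le(1+\frac3s)|Y|$.
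\end{lemma}

\begin{proof}
By (\ref{eq:one}), every part has weight at most 1, and no two parts of weight 1
touch. A part of weight 1 is a block, so it is not all of $B$. As $B$ is
connected, it touches some other part, and we \emph{attach} it to one such part.
This divides $B$ into connected \emph{groups}. A group $Q$ is the union of one
part of weight at most 0, its \emph{center}, and the parts of weight 1 attached
to the center. In particular $|Q\setminus Y|\le1$.

Every group has $w(Q)\le2$. Indeed, if the center is a block, then at most one
part is attached to it, by (\ref{eq:one}). If the center is a single vertex $x$,
then at most $d(x)$ parts are attached, because their neighborhoods are pairwise
disjoint. Hence $w(Q)\le(2-d(x))+d(x)=2$.

We claim that every group satisfies
\[
w(Q)+|Q\setminus Y|\;\le\;\tfrac3s\,|Q\cap Y| .
\]
If $w(Q)<0$, the left side is at most 0. If $|Q|>s$, then $|Q\cap Y|\ge s$, so
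the right side is at least 3, while the left side is at most 3. In the remaining
case $Q$ is a block. Since the number of parts is minimum, $Q$ consists of its
center alone. Then $Q\subseteq Y$ and $w(Q)=0$, so the left side is 0.

Summing over the groups gives $w(B)+|B|-|Y|\le\frac3s|Y|$. \qed
\end{proof}

\begin{theorem}\label{thm:ratio}
If $A$ is locally optimal, then $|O|\le(\frac{k+1}{3}+\epsilon)|A|$ for every
packing $O$.
\end{theorem}

The proof needs a version of a lemma of Berman and F\"urer \cite{bf}. We derive
it by the standard technique of growing a ball.

\begin{lemma}\label{lem:dense}
A multigraph $(V,E)$ with $|V|\le n$ and $|E|>(1+\frac1s)|V|$ has a connected
subgraph $F$ with $\mu(F)=2$ and at most $4r+2$ edges.
\end{lemma}

\begin{proof}
Pass to a minimal induced subgraph that satisfies the hypothesis. Now every
nonempty vertex set $W$ is incident with more than $(1+\frac1s)|W|$ edges, since
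otherwise $W$ could be deleted. Fix a root, and let $V_i$ be the set of vertices
within distance $i$ of it. Then $V_{i+1}$ spans more than $(1+\frac1s)|V_i|$
edges. If each $V_i$ with $i\le r$ spanned at most $|V_i|$ edges, we would get
$|V_r|>(1+\frac1s)^r\ge2^{r/s}\ge n$. So some $V_i$ with $i\le r$ spans at least
two edges outside its breadth-first search tree. Let $F$ consist of two such
edges and the tree paths from their ends to the root. \qed
\end{proof}

\begin{proof}[of Theorem \ref{thm:ratio}]
Let $\rho=\frac{k+1}{3}+\epsilon\ge1$. The components of $G_{O\setminus A}$
divide $O\setminus A$ into connected packings, whose neighborhoods are disjoint
subsets of $A\setminus O$. It therefore suffices to show $|B|\le\rho|N(B)|$ for
every connected packing $B\subseteq C$. Every block $P\subseteq B$ satisfies
\[
|P|\le|N(P)|\le|P|+1,
\]
by local optimality and by (\ref{eq:gain}), respectively. So we may assume that
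$B$ is not a block.

For each block $P$ of the partition of $B$, draw a path of new edges through the
vertices of $N(P)$ in any order, and add a loop at one of them if $|N(P)|=|P|$.
This gives a connected multigraph $H_P$ with vertex set $N(P)$ and exactly $|P|$
edges. Together, the $H_P$ form a multigraph on $N(B)$ with $|Y|$ edges.

Suppose that $|Y|>(1+\frac1s)|N(B)|$, and take $F$ from Lemma \ref{lem:dense}.
Let $X$ be the union of the blocks $P$ for which $H_P$ contributes an edge to
$F$. Then $|X|\le s(4r+2)=t$. The set $X$ is connected because $F$ and the
blocks are, and $w(X)\ge0$ because the blocks are disjoint. The union $H$ of the
corresponding $H_P$ is connected and contains $F$. It has $|X|$ edges and vertex
set $N(X)$, so
\[
|X|-|N(X)|=\mu(H)-1\ge\mu(F)-1=1 .
\]
Thus $X$ is a light improvement of size at most $t$, a contradiction.

Hence $|Y|\le(1+\frac1s)|N(B)|$. By (\ref{eq:count}) and Lemma \ref{lem:cover},
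\[
3|B|-k|N(B)|\le\bigl(1+\tfrac3s\bigr)\bigl(1+\tfrac1s\bigr)|N(B)|
\le\bigl(1+\tfrac7s\bigr)|N(B)|\le(1+3\epsilon)|N(B)|,
\]
that is, $|B|\le\rho|N(B)|$. \qed
\end{proof}

\section{The Algorithm and Main Results}

\subsection{Efficiently searching for light improvements}

By (\ref{eq:gain}), the gain of a light improvement is certified by its weight,
a spanning tree, and at most two further edges. We guess these edges and find
the rest by color coding \cite{ayz}. The colorings come from a perfect hash
family.

\begin{theorem}[\cite{nss}]\label{thm:hash}
Given a finite set $U$ and an integer $q\ge1$, one can deterministically list,
in time $2^{O(q)}|U|^{O(1)}$, maps $U\to\{1,\dots,q\}$ such that each subset of
$U$ of size at most $q$ is mapped injectively by at least one of them.
\end{theorem}

\begin{lemma}\label{lem:search}
There is a deterministic procedure that, in time $2^{O(kt)}n^{O(1)}$, either
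returns an improvement of $A$ or correctly reports that $A$ is locally optimal.
\end{lemma}

\begin{proof}
We try every coloring of $U$ from Theorem \ref{thm:hash} with $q=kt$, and every
set $R$ of at most two edges of $G$. Let $Z$ be the set of ends of the edges in
$R$.

Call a nonempty vertex set $W$ a \emph{piece} if it induces a connected subgraph
of $G-R$, and $W\cap C$ is a packing whose elements all have different colors.
Its \emph{type} is the triple consisting of the set of these colors, the weight
$w(W\cap C)$, and the set $W\cap Z$. The weight is an integer between $-q$ and
$2q$, so there are $2^{O(q)}$ types. Suppose that pieces $W_1\ni v$ and
$W_2\ni u$ have disjoint color sets and that $vu$ is an edge of $G-R$. They may
share vertices of $A$, but none of $C$. So $W_1\cup W_2$ is a piece, and its
type is determined by the types of $W_1$ and $W_2$.

{\bf The table.} For each vertex $v$ and each type we keep a cell, which can
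hold one piece of that type containing $v$. First store every one-vertex piece.
Then, as long as this fills an empty cell, take pieces with disjoint color sets
stored at the ends $v,u$ of an edge of $G-R$, and store their union at $v$.
Finally, test for every stored piece $W$ whether $W\cap C$ is an improvement,
and return it if so. If all tests fail for all colorings and all $R$, report
that $A$ is locally optimal. There are $2^{O(q)}n$ cells and at most $(kn+1)^2$
choices of $R$, so the running time is as claimed.

For every piece $W$ and every $v\in W$, the cell of $v$ and the type of $W$ gets
filled. This follows by induction on $|W|$. If $|W|>1$, delete an edge $vu$ from
a spanning tree of $W$ in $G-R$. This splits $W$ into smaller pieces $W_1\ni v$
and $W_2\ni u$ with disjoint color sets. Pieces of the same types get stored at
$v$ and $u$, and their union has the type of $W$.

{\bf Correctness.} Let $X$ be a light improvement of size at most $t$. We show
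that some test succeeds. Choose a coloring that is injective on the at most $kt$
elements covered by $X$. Let $R$ consist of $\min\{2,\mu(G_X)\}$ edges of $G_X$
outside a spanning tree. We have $w(X)\ge0$, and $w(X)+\mu(G_X)\ge2$ by
(\ref{eq:gain}). Hence $w(X)+|R|\ge2$.

Now $X\cup N(X)$ is a piece containing $Z$. Pick $v\in X$, let $W$ be the piece
of the same type stored at $v$, and put $X'=W\cap C$. Then $X'$ is a nonempty
packing with $w(X')=w(X)$. The induced subgraph $G[W]$ contains $R$, as
$Z\subseteq W$, and it stays connected without $R$. So $\mu(G[W])\ge|R|$. The
graph $G_{X'}$ arises from $G[W]$ by adding the remaining neighbors of $X'$, so
it is connected and $\mu(G_{X'})\ge|R|$. By (\ref{eq:gain}),
\[
|X'|-|N(X')|\ge w(X)+|R|-1\ge1 ,
\]
and $X'$ passes the test. \qed
\end{proof}

\subsection{Main results}

{\bf Algorithm LS} (for light search) starts with $A=\emptyset$. As long as the
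procedure of Lemma \ref{lem:search} returns an improvement $X$, it replaces $A$
by $(A\setminus N(X))\cup X$. It then outputs $A$.

\begin{theorem}\label{thm:main}
For every $k\ge2$ and $0<\epsilon\le1$, Algorithm LS is a deterministic
$(\frac{k+1}{3}+\epsilon)$-approximation algorithm for the $k$-Set Packing
problem with running time $n^{O(k/\epsilon^2)}$.
\end{theorem}

\begin{proof}
Each replacement enlarges $A$, so the procedure is called at most $n+1$ times.
Each call takes time $2^{O(kt)}n^{O(1)}=n^{O(k/\epsilon^2)}$. The output is
locally optimal, and Theorem \ref{thm:ratio} gives the ratio. \qed
\end{proof}

This implies the guarantee of \cite{fy}, ratio $\frac{k+1}{3}+\epsilon$ in
deterministic time $n^{O(k^3/\epsilon^2)}$. The restriction $\epsilon\le1$ loses
nothing. For $1<\epsilon\le k$, run Algorithm LS with parameter 1 and note that
$k\le k^3/\epsilon^2$. For $\epsilon>k$, any maximal packing is good enough.

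\section{Conclusion}

We have proved the approximation theorem of F\"urer and Yu using only connected
improvements of average degree at most two, and have lowered the exponent of the
running time from $O(k^3/\epsilon^2)$ to $O(k/\epsilon^2)$. One factor
$\frac1\epsilon$ in this exponent comes from the size of the blocks and the
other from the radius of the ball in Lemma \ref{lem:dense}. We have not tried to
optimize either. It would be interesting to know whether the same ratio can be
reached with an exponent that does not depend on $\epsilon$.

\end{document}
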